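\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\G{\mathcal G}
\def\pxi{\langle \xi \rangle}
\def\px{\langle x \rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Gevrey well-posedness for $3$-evolution equations]{A short proof of Gevrey well-posedness for $3$-evolution equations with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arias Junior, Ascanelli and Cappiello on Gevrey well-posedness for third order evolution equations whose complex-valued lower order terms decay slowly in space. Each derivative of the solution is multiplied by its own bounded function of $x$, and the resulting $L^2$ estimates are added up. No operators of infinite order are needed.
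\end{abstract}

\maketitle

\section{Introduction and main result}\label{intro}

This paper is concerned with the Cauchy problem in Gevrey classes for the $3$-evolution operator
\begin{equation}\label{P}
P=D_t+a_3(t,D)+a_2(t,x,D)+a_1(t,x,D)+a_0(t,x,D),\qquad (t,x)\in[0,T]\times\R .
\end{equation}
Here $D_t=-i\partial_t$, $D=D_x=-i\partial_x$, and $a_j$ is a symbol of order $j$. The leading symbol $a_3$ is real, while the others may be complex. Their imaginary parts can amplify high frequencies, so well-posedness depends on how fast they decay as $|x|\to\infty$.

For Schr\"odinger type equations with slowly decaying coefficients, Gevrey well-posedness goes back to Kajitani and Baba \cite{KB}. The corresponding theorem for \eqref{P} is due to Arias Junior, Ascanelli and Cappiello \cite{AAC}, who also found necessary conditions \cite{AACnec}. The theory has since been extended to quasilinear equations \cite{AACkdv}, to differential operators of any order \cite{AACM} and to degenerate leading coefficients \cite{AA}. All these existence results are obtained by conjugating the equation with a pseudodifferential operator of infinite order. Our purpose is to prove the theorem of \cite{AAC}, in its full generality, using only multiplications by functions of $x$ in place of that operator.

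We thus consider the problem
\begin{equation}\label{CP}
\begin{cases}
Pu(t,x)=f(t,x), & (t,x)\in[0,T]\times\R,\\
u(0,x)=g(x), & x\in\R,
\end{cases}
\end{equation}
in the spaces
$$
H^m_{\rho;\theta}=\{u\in\mathscr S'(\R):\ \pxi^m e^{\rho\pxi^{1/\theta}}\hat u\in L^2(\R)\},\qquad
\mathcal H^\infty_\theta=\bigcup_{\rho>0}H^m_{\rho;\theta},
$$
where $\pxi=(1+\xi^2)^{1/2}$ and $H^m_{\rho;\theta}$ carries its natural Hilbert norm. The symbols belong to the following classes.

\begin{definition}
Let $d\in\R$ and $\mu,\nu\ge1$. The class $S^d_{\mu,\nu}$ consists of the functions $p\in C^\infty(\R^2)$ for which
$$
[p]_A:=\sup_{\alpha,\beta\in\N_0}\ \sup_{x,\xi\in\R}A^{-\alpha-\beta}\alpha!^{-\mu}\beta!^{-\nu}\pxi^{\alpha-d}|\partial_\xi^\alpha\partial_x^\beta p(x,\xi)|
$$
is finite for some $A>0$, with the inductive limit topology. We call a family of symbols \emph{bounded} in $S^d_{\mu,\nu}$ if $[\,\cdot\,]_A$ is bounded on it for a single $A$.
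\end{definition}

The result to be proved is the main theorem of \cite{AAC}.

\begin{theorem}\label{main}
Let $\frac12<\sigma<1$ and $1<s_0\le\theta<\frac1{2(1-\sigma)}$. Suppose that, for some positive constants $C_{a_1},C_{a_2},C_{a_3},R_{a_3}$ and all $t\in[0,T]$, $x,\xi\in\R$:
\begin{itemize}
\item[(i)] $a_3=a_3(t,\xi)\in C([0,T];S^3_{1,1})$ is real, and $|\partial_\xi a_3(t,\xi)|\ge C_{a_3}\xi^2$ if $|\xi|>R_{a_3}$;
\item[(ii)] $a_j\in C([0,T];S^j_{1,s_0})$, $j=0,1,2$;
\item[(iii)] $|\partial_\xi^\alpha\partial_x^\beta a_2(t,x,\xi)|\le C_{a_2}^{\alpha+\beta+1}\alpha!\beta!^{s_0}\pxi^{2-\alpha}\px^{-\sigma}$ for all $\alpha,\beta\in\N_0$;
\item[(iv)] $|\Im a_1(t,x,\xi)|\le C_{a_1}\pxi\px^{-\sigma/2}$.
\end{itemize}
Then \eqref{CP} is well-posed in $\mathcal H^\infty_\theta$. More precisely, for all $m\in\R$ and $\rho>0$ there are $\rho'\in(0,\rho)$ and $C>0$ such that, whenever $f\in C([0,T];H^m_{\rho;\theta})$ and $g\in H^m_{\rho;\theta}$, the problem has exactly one solution $u\in C^1([0,T];H^m_{\rho';\theta})$, and
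\begin{equation}\label{energy}
\|u(t)\|^2_{H^m_{\rho';\theta}}\le C\Big(\|g\|^2_{H^m_{\rho;\theta}}+\int_0^t\|f(s)\|^2_{H^m_{\rho;\theta}}\,ds\Big),\qquad t\in[0,T].
\end{equation}
\end{theorem}

Let us describe the idea. In \cite{AAC} the main factor of the change of variable has symbol $e^{\lambda(x,\xi)}$, where $\lambda$ is a multiple of a primitive of $\px^{-\sigma}$, truncated at $|x|\sim\xi^2$. The difficulties come from the dependence of this truncation on $\xi$. However, a Gevrey norm can be written as a series in the quantities $\tau^n n!^{-\theta}\|D^nu\|_{L^2}$, and in this series the frequency $\xi$ is seen mainly by the terms with $n^\theta\approx\tau|\xi|$. We therefore let the truncation depend on $n$ instead of $\xi$, and use the energy
\begin{equation}\label{E}
E(t)=\sum_{n\ge0}\Big\|\frac{\tau(t)^n}{n!^\theta}\,e^{\lambda_n(x)}D^nu(t)\Big\|_{L^2}^2,\qquad \tau(t)=\tau(0)e^{-Kt}.
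\end{equation}
The primitive $\lambda_n$ is truncated at $|x|\sim R_n=(n+1)^{1/(1-\sigma)}$, a choice which keeps $\lambda_{n+1}-\lambda_n$ bounded. For $|x|\lesssim R_n$ the weight produces a dissipative term that dominates $a_2$ and $\Im a_1$ at the same time. For $|x|\gtrsim R_n$ we simply estimate $a_2$ by the next term of the series, at the cost of a factor $\tau^{-2}R_n^{-\sigma}n^{2\theta}$. This is $o(n)$ exactly when $\theta<\frac1{2(1-\sigma)}$, and it is then absorbed by the factor $-Kn$ coming from the derivative of $\tau^n$.

\begin{remark}
The only results on pseudodifferential operators that we quote are their Sobolev continuity and the sharp G{\aa}rding inequality. The calculus of infinite order, the inversion by reverse operators and Neumann series, the separate weight for $a_1$ and the Fefferman--Phong inequality, all used in \cite{AAC}, are not required.
\end{remark}

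\begin{remark}
Several ingredients are borrowed. The truncated primitive and its combination with a decreasing Gevrey radius come from \cite{KB,AAC}. The dissipation created by a monotone weight in $x$ is Kato's smoothing effect \cite{Kato}. Craig, Kappeler and Strauss \cite{CKS} used it with a different weight for each derivative, and gauges depending on $x$ control anti-diffusion in Sobolev spaces in \cite{Akh,AW}. Series of derivatives with a shrinking radius are classical, see for instance \cite{KM}. So is the separate treatment of positive and negative frequencies, see for instance \cite{Tao}. What we add is the truncation indexed by the order of the derivative, which makes \eqref{E} satisfy a closed inequality.
\end{remark}

The plan is the following. Section \ref{pseudo} contains two lemmas on operators of finite order. The weights $\lambda_n$ are defined in Section \ref{change}. In Section \ref{estimates} we estimate the energy \eqref{E}, and in Section \ref{proof} we deduce Theorem \ref{main}.

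\section{Pseudodifferential operators of finite order}\label{pseudo}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R)$, $\|\cdot\|_s$ for the norm of $H^s(\R)$, and $H^\infty=\bigcap_sH^s$. Let $S^d$ be the usual class of symbols with $|\partial_\xi^\alpha\partial_x^\beta p|\le C_{\alpha\beta}\pxi^{d-\alpha}$. We use the following two facts \cite[Theorems 18.1.13 and 18.1.14]{Hor}, in which the constants are uniform on bounded sets of symbols.
\begin{itemize}
\item \emph{Sobolev continuity.} If $p\in S^d$ and $s\in\R$, then $\|p(x,D)v\|_s\le C\|v\|_{s+d}$.
\item \emph{Sharp G{\aa}rding inequality.} If $p\in S^1$ and $\Re p\ge0$, then $\Re\langle p(x,D)v,v\rangle\ge-C\|v\|^2$ for $v\in H^1$.
\end{itemize}

From now on $\sigma$ and $\theta$ are fixed, and
$$
w(x)=\px^{-\sigma/2},\qquad a=a_2+a_1+a_0,\qquad \Gamma^d=S^d_{2,\theta}.
$$
We allow Gevrey order $2$ in $\xi$ in order to have cut-off functions. By the Leibniz rule, products of bounded families in these classes are bounded. By (i) and (ii), the family $\{a_j(t)\}_{t\in[0,T]}$ is bounded in $\Gamma^j$.\footnote{Compact subsets of $S^d_{\mu,\nu}$ are bounded in our sense. Otherwise such a set would contain symbols $p_k$ with $\ell_k(p_k)\ge k$, where $\ell_k(p)$ is one of the quantities under the supremum defining $[p]_k$. But the seminorm $\sup_k\ell_k$ is continuous, since each $\ell_k$ is continuous and $\ell_k\le[\,\cdot\,]_A$ for $k\ge A$.}

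Given $B\ge1$, put $p_{(j)}=B^{-j}j!^{-\theta}D_x^jp$. Since $(\beta+j)!\le2^{\beta+j}\beta!j!$, the family $\{p_{(j)}\}_{j\ge0}$ is bounded in $\Gamma^d$ if $p\in\Gamma^d$ and $B$ is large. The same computation applies to (iii) and keeps the factor $w^2$. Moreover $|\partial_x^\beta w^{-2}|\le C^{\beta+1}\beta!\,w^{-2}$ by Cauchy's estimates. Hence we can fix $B$ so that $b_j=w^{-2}(a_2)_{(j)}$ and $q_j=(a_1+a_0)_{(j)}$ satisfy
\begin{equation}\label{H}
\begin{gathered}
a_{(j)}=w^2b_j+q_j,\qquad |\Im q_0|\le C(w\pxi+1),\\
\{b_j(t)\}_{j,t}\ \text{is bounded in }\Gamma^2,\qquad \{q_j(t)\}_{j,t}\ \text{is bounded in }\Gamma^1 .
\end{gathered}
\end{equation}

For $r>0$ let $\G_r$ be the Hilbert space of those $u\in H^\infty$ for which
$$
|u|_r^2=\sum_{n\ge0}\Big(\frac{r^n}{n!^\theta}\|D^nu\|\Big)^2<\infty .
$$
Shifting the index gives $|\langle D\rangle^ku|_r\le C_{k,r}|u|_{2r}$ for $k\in\N_0$. On the Fourier side, $|u|_r^2$ corresponds to the weight $\sum_n(y^n/n!)^{2\theta}$ with $y=(r|\xi|)^{1/\theta}$. This weight lies between $4^{-\theta}e^{\theta y}$ and $e^{2\theta y}$, because $e^{y/2}\le2\sup_ny^n/n!$ and $\sum_ny^n/n!=e^y$. So we have continuous inclusions
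\begin{equation}\label{incl}
H^m_{\rho;\theta}\subset\G_r\quad\text{if }\ \theta r^{1/\theta}<\rho,\qquad\qquad
\G_r\subset H^m_{\rho';\theta}\quad\text{if }\ 2\rho'<\theta r^{1/\theta}.
\end{equation}
Finally, the identity $[D,p(x,D)]=(D_xp)(x,D)$ gives the Leibniz formula
\begin{equation}\label{leibniz}
\frac{r^n}{n!^\theta}D^np(x,D)=\sum_{j=0}^n(Br)^j\binom nj^{1-\theta}p_{(j)}(x,D)\,\frac{r^{n-j}}{(n-j)!^\theta}D^{n-j}.
\end{equation}

Let $\Pi_\pm$ be the Fourier multiplier given by the characteristic function of $\{\pm\xi>0\}$.

\begin{lemma}\label{gevrey}
Let $d\in\N_0$, let $\{p_{(j)}\}_{j\ge0}$ be bounded in $\Gamma^d$, and let $4Br\le1$. Then, for $u\in H^\infty$,
\begin{align}
|p(x,D)u|_r&\le C|\langle D\rangle^du|_r,\label{cont}\\
\big|[p(x,D),\Pi_\pm]u\big|_r&\le C\|u\|_d .\label{comm}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{leibniz} and the triangle inequality in $\ell^2$, \eqref{cont} holds with
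\begin{equation}\label{const}
C=\sum_{j\ge0}4^{-j}\|p_{(j)}(x,D)\|_{H^d\to L^2}.
\end{equation}
The commutator in \eqref{comm} equals $\pm(\Pi_-p(x,D)\Pi_+-\Pi_+p(x,D)\Pi_-)$, and by symmetry it is enough to treat the second term. We iterate Heinz's integral formula for Sylvester's equation, cf.\ \cite{BR}. Set
$$
V_p(s)=e^{-s}e^{-s|D|}\,\Pi_+p(x,D)\Pi_-\,e^{-s|D|}u,\qquad s\ge0 .
$$
Since $|D|\Pi_\pm=\pm D\Pi_\pm$, we have $-V_p'=V_{(1+D_x)p}$. Repeated integration by parts yields
$$
D^nV_p(0)=\int_0^\infty\frac{(sD)^n}{n!}\,V_{(1+D_x)^{n+1}p}(s)\,ds .
$$
As $|s\xi|^ne^{-s|\xi|}\le n!$, it follows that
$$
\|D^nV_p(0)\|\le\big\|((1+D_x)^{n+1}p)(x,D)\big\|_{H^d\to L^2}\|u\|_d\le C(2B)^{n+1}(n+1)!^\theta\|u\|_d .
$$
After multiplication by $r^n/n!^\theta$ the right-hand side is square summable in $n$.
\end{proof}

Applying \eqref{const} to $p=a(t)-a(t')$ and using dominated convergence, we see that $a(t,x,D)\langle D\rangle^{-2}$ is a norm continuous family of operators on $\G_r$. The same is true of $a_3(t,D)\langle D\rangle^{-3}$.

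We next compute the conjugate $p^\phi:=e^{\phi}\,p(x,D)\,e^{-\phi}$ by a function $\phi=\phi(x)$.

\begin{lemma}\label{conj}
Let $p$ range over a bounded family in $\Gamma^d$, $d\le3$, and let $\phi\in C^\infty(\R;\R)$ satisfy $|\phi^{(k)}|\le Lw^2$ for $1\le k\le5$. Then, on $C_0^\infty(\R)$,
\begin{equation}\label{expansion}
p^\phi=\sum_{k=0}^4\omega_k(x)(\partial_\xi^kp)(x,D)+Q,\qquad \omega_k=\frac1{k!}e^\phi D^k(e^{-\phi}),\qquad\|Qv\|\le C\|v\|.
\end{equation}
Moreover, for $v,\tilde v\in C_0^\infty(\R)$,
\begin{align}
\|p^\phi v-p(x,D)v\|&\le C\|v\|_{d-1}&&\text{if }d=1,2,\label{c1}\\
|\langle w^2p^\phi v,\tilde v\rangle-\langle p(x,D)(wv),w\tilde v\rangle|&\le C\|wv\|_1\|w\tilde v\|&&\text{if }d=2.\label{c2}
\end{align}
The constants depend only on $L$, $\sigma$ and the family.
\end{lemma}

\begin{proof}
Integrating the bound on $\phi'$ gives $|\phi(x)-\phi(y)|\le C|x-y|^{1-\sigma}$. So Taylor's formula in $y$ reads
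$$
e^{\phi(x)-\phi(y)}=\sum_{k=0}^4\omega_k(x)\big(i(y-x)\big)^k+\Omega(x,y)\big(i(y-x)\big)^5,
$$
with $\Omega$ smooth and $|\Omega(x,y)|\le Ce^{C|x-y|^{1-\sigma}}$. Insert this in the iterated integral
$$
p^\phi v(x)=\frac1{2\pi}\int\!\!\int e^{i(x-y)\xi}p(x,\xi)e^{\phi(x)-\phi(y)}v(y)\,dy\,d\xi .
$$
Integration by parts turns each factor $i(y-x)$ into a $\xi$-derivative of $p$. We obtain the expansion in \eqref{expansion}, where $Q$ has kernel $\Omega(x,y)\kappa(x,x-y)$ and
$$
\kappa(x,z)=\frac1{2\pi}\int e^{iz\xi}\partial_\xi^5p(x,\xi)\,d\xi .
$$
This integral converges absolutely, and $l$ more integrations by parts give $|z|^l|\kappa(x,z)|\le CA^ll!^2$ for some $A$. Taking $l=\lfloor e^{-1}(|z|/A)^{1/2}\rfloor$ we find $|\kappa(x,z)|\le Ce^{-c|z|^{1/2}}$ with $c>0$. Since $1-\sigma<\frac12$, the kernel of $Q$ is dominated by an integrable function of $x-y$. Hence $Q$ is bounded on $L^2$.

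Estimate \eqref{c1} follows because $\omega_0=1$ and all the $\omega_k$ are bounded. For \eqref{c2}, write $wp^\phi v=p^{\phi+\log w}(wv)$ and apply \eqref{c1} to $\phi+\log w$, which satisfies the hypothesis with a larger $L$.
\end{proof}

If $\phi$ is bounded together with all its derivatives, the conclusions extend by density to $v,\tilde v\in H^\infty$.

\section{Change of variables}\label{change}

Let $M\in\R$ be a constant, to be chosen in Proposition \ref{lower}. For $n\in\N_0$ set
$$
R_n=(n+1)^{\frac1{1-\sigma}},\qquad \psi_n(x)=(R_n^2+x^2)^{-\sigma/2},\qquad
\lambda_n(x)=M\int_0^x\big(\psi_n(y)-\psi_0(y)\big)\,dy .
$$
Thus $\psi_0=w^2$ and $\lambda_0=0$.

\begin{lemma}\label{weights}
With constants independent of $n$, we have
\begin{equation}\label{psi}
|\psi_n^{(k)}|\le C_k\min\{w^2,R_n^{-\sigma}\},\qquad|\lambda_n^{(k+1)}|\le C_k|M|w^2,\qquad k\ge0 .
\end{equation}
Moreover, there is $N=N(M,\sigma)\ge1$ such that, for all $n,k\in\N_0$, multiplication by $e^{\lambda_n-\lambda_k}$ has norm at most $N^{|n-k|}$ on $L^2$ and on $H^1$.
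\end{lemma}

\begin{proof}
Since $\psi_n(x)=R_n^{-\sigma}\psi_0(x/R_n)$ and $R_n\ge1$, we have $|\psi_n^{(k)}|\le C_k\psi_n$, which gives \eqref{psi}. The integral $I=\int_0^\infty(y^{-\sigma}-\psi_0(y))\,dy$ is finite, and by scaling
$$
\int_0^\infty\big(y^{-\sigma}-\psi_n(y)\big)\,dy=R_n^{1-\sigma}I=(n+1)I .
$$
So the positive even function $\psi_n-\psi_{n+1}$ has integral $I$ over $(0,\infty)$, and $|\lambda_{n+1}-\lambda_n|\le|M|I$. Together with \eqref{psi}, this proves the last assertion for $|n-k|=1$. The general case follows by composition.
\end{proof}

In particular each $\lambda_n$ is bounded with all its derivatives, and Lemma \ref{conj} applies to $\phi=\lambda_n$ uniformly in $n$.

\section{Energy estimates for the Cauchy problem \eqref{CP}}\label{estimates}

In this section the constants depend on $a$ only through $B$ and the bounds in \eqref{H}. Of the regularity in (i) we only use that $a_3(t)$ is bounded in $\Gamma^3$ and continuous in $S^3$.

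\subsection{A lower bound for the real part}
We begin with the case in which all high frequencies travel in the same direction, that is, for some $\epsilon\in\{1,-1\}$ and $c,C>0$,
\begin{equation}\label{oneway}
\epsilon\,\partial_\xi a_3(t,\xi)\ge c\pxi^2-C,\qquad t\in[0,T],\ \xi\in\R .
\end{equation}

\begin{proposition}\label{lower}
If \eqref{oneway} holds, there are $M\in\R$ and $C>0$ such that
$$
\Re\langle i(a_3+a)^{\lambda_n}v,v\rangle\ge\|wv\|_1^2-CR_n^{-\sigma}\|v\|_1^2-C\|v\|^2
$$
for all $n\in\N_0$, $t\in[0,T]$ and $v\in H^\infty$.
\end{proposition}

\begin{proof}
Take $M$ with the sign of $\epsilon$. We denote by $\mathcal R$ any real quantity such that
$$
|\mathcal R|\le C_M\big(\|wv\|_1\|v\|+\|v\|^2+R_n^{-\sigma}\|v\|_1^2\big).
$$

\emph{Order three.} Expand $ia_3^{\lambda_n}$ by \eqref{expansion}. The term $k=0$ is skew-symmetric, while $Q$ and the terms $k=3,4$ are bounded on $L^2$. For $k=2$ we have $\omega_2=\frac12(\lambda_n''-(\lambda_n')^2)$. By \eqref{psi}, $\omega_2/w$ and its derivative are bounded, so
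$$
|\langle\omega_2\,\partial_\xi^2a_3(t,D)v,v\rangle|\le\|\partial_\xi^2a_3(t,D)v\|_{-1}\|\omega_2v\|_1\le C_M\|v\|\|wv\|_1 .
$$
Since $\omega_1=i\lambda_n'$, the term $k=1$ is $M(w^2-\psi_n)\partial_\xi a_3(t,D)$. Again by \eqref{psi},
$$
|\langle\psi_n\,\partial_\xi a_3(t,D)v,v\rangle|\le\|\partial_\xi a_3(t,D)v\|_{-1}\|\psi_nv\|_1\le CR_n^{-\sigma}\|v\|_1^2 .
$$
Now \eqref{c2} with $\phi=0$, Plancherel's theorem and \eqref{oneway} give
$$
\Re\langle ia_3^{\lambda_n}v,v\rangle=M\langle\partial_\xi a_3(t,D)(wv),wv\rangle+\mathcal R\ge c|M|\,\|wv\|_1^2+\mathcal R .
$$

\emph{Order two.} Let $C_0$ be a bound for $\|b_0(t,x,D)\|_{H^1\to H^{-1}}$; it does not depend on $M$. By \eqref{c2},
$$
\Re\langle iw^2b_0^{\lambda_n}v,v\rangle\ge-C_0\|wv\|_1^2+\mathcal R .
$$

\emph{Lower orders.} By \eqref{H}, the symbol $iq_0+C(w\pxi+1)\in S^1$ has nonnegative real part. Hence \eqref{c1} and the sharp G{\aa}rding inequality give
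$$
\Re\langle iq_0^{\lambda_n}v,v\rangle\ge-C\Re\langle v,\langle D\rangle(wv)\rangle-C_M\|v\|^2=\mathcal R .
$$

Choose $|M|=(C_0+2)/c$ and add the three estimates. The claim follows from $C_M\|wv\|_1\|v\|\le\|wv\|_1^2+C_M^2\|v\|^2$.
\end{proof}

\subsection{Summation over the derivatives}
In the next statement \eqref{oneway} is not assumed.

\begin{proposition}\label{apriori}
There are $r_0\in(0,\frac1{4B}]$ and $\delta\in(0,1)$ such that, for $0<r\le r_0$ and $u\in C^1([0,T];\G_{2r})$,
\begin{equation}\label{ap}
|u(t)|_{\delta r}^2\le C_r\Big(|u(0)|_r^2+\int_0^t|Pu(s)|_r^2\,ds\Big),\qquad t\in[0,T].
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the case \eqref{oneway}.} Fix $M$ as in Proposition \ref{lower} and $N$ as in Lemma \ref{weights}. For $4Br\le1$ and $K>0$ put
$$
\tau=\tau(t)=\frac r{2N}e^{-Kt},\qquad v_n=\frac{\tau^n}{n!^\theta}e^{\lambda_n}D^nu,\qquad f_n=\frac{\tau^n}{n!^\theta}e^{\lambda_n}D^nPu,
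$$
$$
E=\sum_{n\ge0}\|v_n\|^2,\qquad F=\sum_{n\ge0}(n+1)\|v_n\|^2,\qquad Y=\sum_{n\ge0}\|wv_n\|_1^2 .
$$
Since $\lambda_0=0$, Lemma \ref{weights} gives
\begin{equation}\label{equiv}
|u|_{\tau/N}^2\le E\le|u|_r^2,\qquad\sum_{n\ge0}\|f_n\|^2\le|Pu|_r^2 .
\end{equation}
From $Dv_n=-i\lambda_n'v_n+\tau^{-1}(n+1)^\theta e^{\lambda_n-\lambda_{n+1}}v_{n+1}$ and $\tau\le1$ we also get
\begin{equation}\label{shift}
\|v_n\|_1\le C\tau^{-1}(n+1)^\theta\big(\|v_n\|+\|v_{n+1}\|\big).
\end{equation}
Here and up to \eqref{sum}, the constants do not depend on $r$ or $K$. We have $\|v_n\|\le2^{-n}|u|_r$ and $\|\partial_tv_n\|\le2^{-n}(Kn|u|_r+|\partial_tu|_r)$. So the three series converge uniformly in $t$, and $E$ may be differentiated term by term.

Apply $\tau^nn!^{-\theta}e^{\lambda_n}D^n$ to the identity $\partial_tu+i(a_3+a)(t,x,D)u=iPu$. By \eqref{leibniz},
\begin{equation}\label{vn}
\partial_tv_n+Knv_n+i(a_3+a)^{\lambda_n}v_n=if_n-i\sum_{j=1}^nz_{n,j},
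\end{equation}
where, writing $k=n-j$,
$$
z_{n,j}=(B\tau)^j\binom nj^{1-\theta}\big(w^2b_j^{\lambda_n}+q_j^{\lambda_n}\big)\big(e^{\lambda_n-\lambda_k}v_k\big).
$$
We estimate these terms by \eqref{c1}, \eqref{c2} and Lemma \ref{weights}. We then use \eqref{shift} and the inequality $\binom nj\ge k+1$, valid for $1\le j\le n$:
\begin{align*}
|\langle z_{n,j},v_n\rangle|&\le C(BN\tau)^j\binom nj^{1-\theta}\big(\|wv_k\|_1\|wv_n\|_1+\|v_k\|_1\|v_n\|\big)\\
&\le C(BN\tau)^j\Big(\|wv_k\|_1\|wv_n\|_1+\frac{k+1}\tau\big(\|v_k\|+\|v_{k+1}\|\big)\|v_n\|\Big).
\end{align*}
Sum over $n\ge j$ by the Cauchy--Schwarz inequality, and then over $j$. Since $BN\tau\le\frac18$,
\begin{equation}\label{err1}
\sum_{1\le j\le n}|\langle z_{n,j},v_n\rangle|\le C\sum_{j\ge1}(BN\tau)^j\big(Y+2\tau^{-1}F\big)\le C(\tau Y+F).
\end{equation}
The error term in Proposition \ref{lower} is also controlled by \eqref{shift}:
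\begin{equation}\label{err2}
\sum_{n\ge0}R_n^{-\sigma}\|v_n\|_1^2\le C\tau^{-2}\sum_{n\ge0}(n+1)^\gamma\|v_n\|^2,\qquad\gamma=2\theta-\frac\sigma{1-\sigma}.
\end{equation}
The hypothesis $\theta<\frac1{2(1-\sigma)}$ says precisely that $\gamma<1$.

Now take the real part of the inner product of \eqref{vn} with $v_n$ and sum over $n$. By Proposition \ref{lower}, \eqref{equiv}, \eqref{err1} and \eqref{err2}, there is $C_1$, independent of $r$ and $K$, such that
\begin{equation}\label{sum}
\tfrac12E'+(1-C_1\tau)Y\le|Pu|_r^2+\sum_{n\ge0}\big[-Kn+C_1(n+1)+C_1\tau^{-2}(n+1)^\gamma\big]\|v_n\|^2 .
\end{equation}
Choose $K=C_1+1$ and $r_0=\min\{\frac1{4B},\frac1{C_1}\}$. For $r\le r_0$ the coefficient of $Y$ is nonnegative. The bracket is at most $-n+C_1+C_1\tau(T)^{-2}(n+1)^\gamma$, which is bounded above in $n$ because $\gamma<1$. Thus $E'\le C_rE+2|Pu|_r^2$. Gronwall's lemma and \eqref{equiv} give \eqref{ap} with $\delta=e^{-KT}/(2N^2)$.

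\medskip
\emph{Step 2: the general case.} By (i) and continuity, $\partial_\xi a_3$ has a constant sign $\epsilon_\pm$ on $[0,T]\times\{\pm\xi>R_{a_3}\}$. Take real functions $\eta_\pm(\xi)$ of Gevrey order $2$, equal to $1$ for $\pm\xi\ge0$ and to $\epsilon_+\epsilon_-$ for $\pm\xi\le-1$. Then $\eta_\pm a_3$ is bounded in $\Gamma^3$ and satisfies \eqref{oneway} with $\epsilon=\epsilon_\pm$. Let $P_\pm$ be the operator \eqref{P} with $\eta_\pm a_3$ in place of $a_3$. Since $\eta_\pm(D)\Pi_\pm=\Pi_\pm$,
$$
P_\pm\Pi_\pm u=P\Pi_\pm u=\Pi_\pm Pu+[a(t,x,D),\Pi_\pm]u .
$$
Apply Step 1 to $P_\pm$ and $\Pi_\pm u$, keeping the smaller of the two values of $r_0$ and of $\delta$. Adding the two estimates and using \eqref{comm}, we obtain
$$
|u(t)|_{\delta r}^2\le C_r\Big(|u(0)|_r^2+\int_0^t|Pu(s)|_r^2\,ds+\int_0^t\|u(s)\|_2^2\,ds\Big).
$$
Since $\|u\|_2\le C_r|u|_{\delta r}$, Gronwall's lemma removes the last integral.
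\end{proof}

\section{Gevrey well-posedness for the Cauchy problem \eqref{CP}}\label{proof}

It remains to pass from the a priori estimate to the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Uniqueness.} By \eqref{incl}, the difference of two solutions in $C^1([0,T];H^m_{\rho';\theta})$, for any $\rho'>0$, lies in $C^1([0,T];\G_{2r})$ for small $r$. It vanishes by \eqref{ap}.

\emph{Existence.} Fix $r\le r_0/4$ such that $H^m_{\rho;\theta}\subset\G_{4r}$. Let $\chi:\R\to[0,1]$ be a compactly supported function of Gevrey order $2$, equal to $1$ on $[-1,1]$. For $h\ge1$ set
$$
A_h(t)=a(t,x,D)\chi(D/h),\qquad P_h=D_t+a_3(t,D)+A_h(t).
$$
The symbols $\chi(\xi/h)$ are real and form a bounded family in $\Gamma^0$. Hence $a\chi(\xi/h)$ satisfies \eqref{H} uniformly in $h$, and we may take $r_0$, $\delta$ and $C_r$ in Proposition \ref{apriori} to be the same for $P$ and all the $P_h$.

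On $\G_{4r}$ the operators $A_h(t)$ are bounded and continuous in $t$, by Lemma \ref{gevrey} and the observation after it. The operators $U(t,s)=\exp(-i\int_s^ta_3(t',D)\,dt')$ are unitary and strongly continuous there. So Picard iteration solves
$$
u_h(t)=U(t,0)g+i\int_0^tU(t,s)\big(f(s)-A_h(s)u_h(s)\big)\,ds
$$
in $C([0,T];\G_{4r})$. Then $u_h\in C^1([0,T];\G_{2r})$, $P_hu_h=f$ and $u_h(0)=g$. By \eqref{ap}, uniformly in $h$,
\begin{equation}\label{uniform}
|u_h(t)|_{\delta r}^2\le C\Big(\|g\|_{H^m_{\rho;\theta}}^2+\int_0^t\|f(s)\|_{H^m_{\rho;\theta}}^2\,ds\Big).
\end{equation}

Put $r_1=\delta r/2$ and $r_2=\delta r_1/2$. For $h'\ge h$ we have $|\chi(\xi/h')-\chi(\xi/h)|\le\pxi/h$, so \eqref{cont} gives
$$
|P_h(u_h-u_{h'})|_{r_1}=|(A_{h'}-A_h)u_{h'}|_{r_1}\le\frac Ch|\langle D\rangle^3u_{h'}|_{r_1}\le\frac Ch|u_{h'}|_{\delta r}.
$$
By \eqref{uniform} and \eqref{ap}, applied with $r_1$ in place of $r$, the functions $u_h$ converge in $C([0,T];\G_{2r_2})$ to some $u$ as $h\to\infty$. Consequently $\partial_tu_h=if-i(a_3(t,D)+A_h)u_h$ converges in $C([0,T];\G_{r_2})$ to $if-i(a_3+a)(t,x,D)u$. Thus $u\in C^1([0,T];\G_{r_2})$ solves \eqref{CP}.

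Finally, by \eqref{incl} there is $\rho'\in(0,\rho)$, independent of the data, such that $\G_{r_2}\subset H^m_{\rho';\theta}$. Then $u\in C^1([0,T];H^m_{\rho';\theta})$, and \eqref{energy} follows from \eqref{uniform} on letting $h\to\infty$.
\end{proof}

\begin{remark}
Analyticity of the symbols in $\xi$ was never used. The proof only requires (i)--(iii) with $\alpha!^2$ in place of $\alpha!$.
\end{remark}

\begin{remark}
At the critical index $\theta=\frac1{2(1-\sigma)}$ the same argument gives existence for short times. Indeed \eqref{sum} then holds with $\gamma=1$. If $K=C_1(1+4\tau(0)^{-2})$, the bracket is at most $K$ for $t\le K^{-1}\log2$. So \eqref{ap} holds on an interval whose length depends on $r$, and the construction above produces a solution satisfying \eqref{energy} on an interval $[0,T^*]$, with $T^*>0$ depending on $\rho$.
\end{remark}

\end{document}
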